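\documentclass[11pt]{amsart}
\usepackage{amssymb}
\parskip=\smallskipamount

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\clD}{\overline{\mathbb{D}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Psh}{\mathrm{Psh}}
\newcommand{\wh}{\widehat}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\bs}{\setminus}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
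\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The Poletsky--Rosay theorem on arbitrary complex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Poletsky--Rosay theorem with no irreducibility hypothesis. On a
reduced complex space of dimension $n$, the iterated Poisson envelopes of an
upper semicontinuous function become stationary after $n$ steps, and $n$ is
optimal. The result is the largest minorant that is locally a pointwise limit
of plurisubharmonic functions with a common upper bound. This describes hulls
in Stein spaces at all singular points. We also determine the Stein spaces on
which the supremum of plurisubharmonic minorants is given by a disc formula.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Poletsky \cite{Po1,Po2}, found also by Bu and Schachermayer
\cite{BS}, computes the largest plurisubharmonic minorant of an upper
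semicontinuous function on a domain in $\C^n$ by averaging over boundaries of
analytic discs. L\'arusson and Sigurdsson \cite{LS} carried it over to a large
class of manifolds, Rosay \cite{Ro} to every manifold, and Drinovec
Drnov\v sek and Forstneri\v c \cite{DF1} to locally irreducible complex
spaces. It breaks down where several local branches meet. Our purpose is to
find out what is true there.

Complex spaces are assumed to be reduced, second countable and, except in
Remark \ref{rem:dim}, of finite dimension. Analytic subsets are closed.
Functions take values in $\R\cup\{-\infty\}$, and continuous functions are
finite. Members of $\Psh(X)$, the plurisubharmonic functions on $X$, may be
identically $-\infty$ on some irreducible components.

Let $\D\subset\C$ be the unit disc and $\bT$ its boundary. An {\em analytic
disc} in $X$ is a continuous map $f\colon\clD\to X$ that is holomorphic on
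$\D$; those with $f(0)=x$ form the set $\cA(\D,X,x)$. For a Borel function
$u$ on $X$ that is locally bounded above, the {\em Poisson functional} and the
{\em Poisson envelope} are
\[
  P_u(f)=\int_0^{2\pi}u(f(\e^{\I t}))\,\frac{\d t}{2\pi},\qquad
  Eu(x)=\inf\{P_u(f)\colon f\in\cA(\D,X,x)\}.
\]
We write $E_X$ when the space has to be specified. The operator $E$ is
monotone, and $Eu\le u$. The iterate $E^ku(x)$ is an infimum over $k$
generations of discs: a disc centered at $x$, a new disc centered at each of
its boundary points, and so on.

Let $\Sigma$ be the closure of the set of points where $X$ is locally
reducible. It is an analytic subset of $X_\sing$. Put
\[
  d=\dim\Sigma,\qquad\text{with $d=0$ if $\Sigma=\emptyset$.}
\]
Call a function {\em limit-plurisubharmonic} if every point has a neighborhood
on which it is the pointwise limit of a sequence of plurisubharmonic functions
that is uniformly bounded above. Such a function is plurisubharmonic exactly
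when it is upper semicontinuous (see Step 3 in \S\ref{sec:proof}). The
principal theorem of the paper reads as follows.

\begin{theorem}\label{main}
Let $X$ be any complex space of dimension $n\ge1$, so that $d+1\le n$, and let
$u$ be an upper semicontinuous function on $X$.
\begin{itemize}
\item[\rm(a)] The iterates $E^ku$ are Borel functions, and $E^ku=E^{d+1}u$
for all $k\ge d+1$. The function
\[
  E^\infty u:=E^{d+1}u=E^nu
\]
is the largest limit-plurisubharmonic minorant of $u$. On $X\bs\Sigma$ it is
plurisubharmonic and equal to $Eu$.
\item[\rm(b)] On every Stein open subset of $X$, the function $E^\infty u$ is
the pointwise limit of a sequence of continuous plurisubharmonic functions
that is locally uniformly bounded above.
\item[\rm(c)] The number $n$ cannot be lowered, even for irreducible affine
varieties. If $n\ge2$ and $X$ is the $n$-th power of the nodal cubic
$y^2=s^2(s+4)$, there are an upper semicontinuous function $u\ge0$ and a
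compact set $K\subset X_\reg\cap\{u=0\}$ such that
\[
  E^{n-1}u(0)\ge1,\qquad E^nu(0)=0,\qquad 0\in\wh K.
\]
\end{itemize}
\end{theorem}

Here $\wh K$ denotes the $\cO(X)$-convex hull. For $\Sigma=\emptyset$, part
(a) is \cite[Theorem 1.1]{DF1}. That theorem is an ingredient of our proof,
which applies it to the normalizations of a decreasing chain of subvarieties.
The closest earlier result on locally reducible spaces is
\cite[Theorem 2.2]{DF2}. It shows that $Eu$ is plurisubharmonic on $X_\reg$,
and that the infimum over discs not contained in $X_\sing$ is the fiberwise
infimum of the envelope on a desingularization. Along $\Sigma$ this is a
minimum of several plurisubharmonic functions, which is why further steps are
needed. The idea of iterating an envelope is due to Edgar \cite{Edgar}, who
used infinitely many generations of affine discs in a vector space; see also
\cite{BS}.

\begin{example}
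Take, as in \cite[Example 1.2]{DF1}, the curve $X=\{zw=0\}\subset\C^2$ and the
characteristic function $u$ of the line $z=0$. Then $Eu$ is the characteristic
function of $\{w\ne0\}$. It is not upper semicontinuous, but it is the
pointwise limit of $|w|^{1/j}$. By Liouville's theorem, every plurisubharmonic
minorant of $u$ is a constant $\le0$.
\qed\end{example}

It is observed in \cite{DF1} that $Eu$ can be plurisubharmonic on some locally
reducible spaces. The exact condition is the following. Throughout the paper,
$\pi\colon Y\to X$ is the normalization.

\begin{theorem}\label{thm:psh}
The envelope $Eu$ is plurisubharmonic for every upper semicontinuous function
$u$ on $X$ if and only if every $\psi\in\Psh(Y)$ is constant on the fibers of
$\pi$. In that case $Eu$ is the largest plurisubharmonic minorant of $u$.
\end{theorem}

Every compact irreducible space satisfies this condition. A Stein space
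satisfies it only if it is locally irreducible.

Theorem \ref{main} leads to a description of hulls. In a Stein space, single
discs detect the regular points of $\wh K$ \cite[Proposition 2.5]{DF3}.
Whether they also detect its singular points was left open in
\cite[Remark 2.6]{DF3}. They do not, but $d+1$ generations of discs do.

\begin{corollary}\label{cor:hull}
Let $K$ be a compact set in a Stein space $X$, and let $V\Subset X$ be an open
neighborhood of $\wh K$. A point $x\in V$ lies in $\wh K$ if and only if
\[
  E_V^{d+1}(-\chi_U)(x)=-1
  \quad\text{for every open set $U$ with } K\subset U\subset V.
\]
In every dimension $n\ge2$ there is an example, with $K\subset X_\reg$, in
which this fails if $d+1$ is replaced by any $k\le n-1$.
\end{corollary}

\begin{proof}
We use the standard facts listed at the beginning of \S\ref{sec:norm}. Let
$x\in\wh K$ and $w=E_V^{d+1}(-\chi_U)$, so $w\ge-1$ with equality on $U$.
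Choose a Stein open set $V'$, Runge in $X$, with $\wh K\subset V'\subset V$,
and functions $v_j\to w$ on $V'$ as in Theorem \ref{main}(b). Given
$\epsilon>0$, Hartogs' lemma shows that $v_j<-1+\epsilon$ on $K$ for large
$j$. The same then holds at $x$, so $w(x)=-1$.

Next suppose that $E_V^k(-\chi_U)(x)=-1$ for some $k$ and all $U$. Let $u$ be
upper semicontinuous on $X$, let $c>\max_Ku$, and put $U=V\cap\{u<c\}$. For
large $M$ we have $u\le c+M(1-\chi_U)$ on $V$, so $E^ku(x)\le E_V^ku(x)\le c$.
Hence $E^ku(x)\le\max_Ku$. For $u=|h|$ with $h\in\cO(X)$ this gives
$x\in\wh K$. For the data in Theorem \ref{main}(c), with $x=0$ and
$k\le n-1$, it gives a contradiction.
\end{proof}

We now compare $E^\infty u$ with the upper envelope
\[
  Su=\sup\{v\in\Psh(X)\colon v\le u\}\le E^\infty u.
\]
Let $J_x$ be the set of {\em Jensen measures} at $x$: the compactly supported
probability measures $\mu$ with $v(x)\le\int v\,\d\mu$ for all $v\in\Psh(X)$.
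For earlier work on such measures and envelopes on varieties, see
\cite{Wi,DLO}.

\begin{corollary}\label{cor:Jensen}
Let $u$ be upper semicontinuous on a Stein space $X$.
\begin{itemize}
\item[\rm(a)] $E^\infty u(x)=\inf\{\int u\,\d\mu\colon\mu\in J_x\}$ for all
$x\in X$.
\item[\rm(b)] Suppose that $u$ is continuous, and that for each $\epsilon>0$
it has a continuous plurisubharmonic minorant $\rho$ with $u-\rho<\epsilon$
outside a compact set. Then $Su=E^\infty u$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $v_j\to E^\infty u$ be as in Theorem \ref{main}(b).

(a) Fatou's lemma gives
$E^\infty u(x)\le\int E^\infty u\,\d\mu\le\int u\,\d\mu$ for $\mu\in J_x$.
Conversely, take continuous functions $u_j\downarrow u$ and open sets
$\Omega_j\Subset X$ that contain $x$ and increase to $X$. Monotone convergence
and induction on $k$ give $E^k_{\Omega_j}u_j\downarrow E^ku$. Let
$\mathcal F$ be the cone of continuous functions in $\Psh(X)$. By Edwards'
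duality theorem \cite{Edw}, the number
\[
  m_j=\sup\{v(x)\colon v\in\mathcal F,\ v\le u_j\text{ on }\overline\Omega_j\}
\]
is the infimum of $\int u_j\,\d\mu$ over the probability measures on
$\overline\Omega_j$ that satisfy Jensen's inequality at $x$ for all
$v\in\mathcal F$. These measures belong to $J_x$ by Lemma \ref{lem:Brem}. So
the infimum in (a) is at most $m_j\le E^{d+1}_{\Omega_j}u_j(x)$. Let
$j\to\infty$.

(b) Fix $x$ and $\epsilon$. Let $L\ni x$ be a compact set outside which
$u-\rho<\epsilon$, and let $\Omega\Subset X$ be an open neighborhood of $L$.
By Hartogs' lemma, $v_j<u+\epsilon$ on $\Omega$ for large $j$. Then
$\max\{v_j-2\epsilon,\rho\}$ equals $\rho$ on $\Omega\bs L$, so it extends by
$\rho$ to a plurisubharmonic minorant of $u$. Thus
$Su(x)\ge E^\infty u(x)-2\epsilon$.
\end{proof}

One would like a formula for $Su$ itself, valid for all $u$. The last theorem
determines the Stein spaces on which this is possible, whether by discs,
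iterated discs or any other family of compactly supported measures.

\begin{theorem}\label{thm:sup}
For a Stein space $X$ the following are equivalent.
\begin{itemize}
\item[\rm(i)] $Su=Eu$ for every upper semicontinuous $u$.
\item[\rm(ii)] For each $x\in X$ there is a set $M_x$ of compactly supported
probability measures such that $Su(x)=\inf_{\mu\in M_x}\int u\,\d\mu$ for
every upper semicontinuous $u$.
\item[\rm(iii)] The set $\Sigma$ is discrete, and for all
$y\in\pi^{-1}(\Sigma)$ and $y'\in Y\bs\{y\}$ there is $g\in\Psh(Y)$ with
$g\le0$, $g(y)=-\infty$ and $g(y')>-\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
If $X$ is a relatively compact Stein open subset of a Stein space, then bounded
holomorphic functions separate the points of $Y$, and (iii) says only that
$\Sigma$ is discrete. For these spaces the two conclusions of
\cite[Theorem 1.1]{DF1} therefore have different ranges. The envelope $Eu$ is
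always plurisubharmonic if and only if $\Sigma$ is empty, and it always equals
$Su$ if and only if $\Sigma$ is discrete. We do not classify the non-Stein
spaces that satisfy (i).
\qed\end{remark}

\section{Discs and the normalization}\label{sec:norm}

We rely on the following known results.
\begin{itemize}
\item[(A)] An upper semicontinuous function $v$ on a complex space is
plurisubharmonic if and only if $Ev=v$ \cite[Theorem 5.3.1]{FN}.
\item[(B)] On a normal complex space, the Poisson envelope of an upper
semicontinuous function is its largest plurisubharmonic minorant
(\cite[Theorem 1.1]{DF1}, applied to each connected component).
\item[(C)] If $v$ is plurisubharmonic and $A$ is a nowhere dense analytic
subset, then $v(x)=\limsup_{x'\to x,\,x'\notin A}v(x')$ for $x\in A$.
(Restrict $v$ to a disc through $x$ that does not lie in $A$.)
\item[(D)] Hartogs' lemma: let $v_j$ be plurisubharmonic and locally uniformly
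bounded above, and let $\limsup v_j\le\phi$ with $\phi$ continuous. Given
$\epsilon>0$ and a compact set $K$, we have $v_j<\phi+\epsilon$ on $K$ for
large $j$. (Pull back to a desingularization \cite{BM}.)
\item[(E)] In a Stein space, the plurisubharmonic and holomorphic hulls of a
compact set coincide \cite{Na,FN}.
\end{itemize}

The space $X$ is locally reducible at $x$ exactly when $\pi^{-1}(x)$ has more
than one point. So $\Sigma$ is the image, under a finite map, of the union of
the irreducible components of $Y\times_XY$ that are not contained in the
diagonal. In particular it is analytic. Over $X\bs\Sigma$ the map $\pi$ is a
homeomorphism. For a function $\psi$ on $Y$ put
\[
  \psi_{\min}(x)=\min_{\pi^{-1}(x)}\psi,\qquad
  \psi_{\max}(x)=\max_{\pi^{-1}(x)}\psi.
\]
If $\psi$ is upper semicontinuous then so is $\psi_{\max}$, as $\pi$ is proper.
For $\psi_{\min}$ we need a larger class.

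\begin{definition}
Let $\cU(X)$ consist of the functions $w$ on $X$, locally bounded above, such
that every analytic set $V\subset X$ has a nowhere dense analytic subset $V'$
for which $w|_{V\bs V'}$ is upper semicontinuous.
\end{definition}

This class is stable under finite minima and under restriction to analytic
subsets. Its members are Borel, by induction on the dimension. It has two more
properties.
\begin{itemize}
\item[(U1)] If $\psi$ is upper semicontinuous on $Y$, then
$\psi_{\min}\in\cU(X)$.
\item[(U2)] If $w$ is locally bounded above, is upper semicontinuous outside
an analytic set $A$, and $w|_A\in\cU(A)$, then $w\in\cU(X)$.
\end{itemize}
For (U1), the finite surjection $\pi^{-1}(V)\to V$ is an unbranched covering
outside a nowhere dense analytic subset of $V$. There $\psi_{\min}|_V$ is
locally a finite minimum of upper semicontinuous functions. For (U2), let $V_1$
be the union of the irreducible components of $V$ that lie in $A$, let $V_2$
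be the union of the others, and take $V'=V_1'\cup(V_2\cap A)$.

\begin{lemma}\label{lem:Riesz}
If an analytic disc $f$ does not lie in the analytic set $A\subset X$, then
$f(\zeta)\notin A$ for almost every $\zeta\in\bT$.
\end{lemma}

\begin{proof}
The set $\D\cap f^{-1}(A)$ is discrete. Let $\zeta_0\in\bT\cap f^{-1}(A)$. For
small $r$ and some local defining function $h$ of $A$ at $f(\zeta_0)$, the
function $h\circ f$ is holomorphic and not identically zero on
$\D\cap\{|\zeta-\zeta_0|<r\}$, and continuous on the closure. Its boundary
zeros have length zero by the theorem of F.\ and M.\ Riesz.
\end{proof}

Let $w\in\cU(X)$, and let $A\supset\Sigma$ be a nowhere dense analytic set
outside which $w$ is upper semicontinuous. The set $B=\pi^{-1}(A)$ is nowhere
dense in $Y$. Denote by $w^\sharp$ the smallest upper semicontinuous extension
of $w\circ\pi|_{Y\bs B}$ to $Y$.

\begin{lemma}\label{lem:key}
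In this situation let $\psi=E_Yw^\sharp\in\Psh(Y)$. For every $x\in X$,
\[
  \inf\{P_w(f)\colon f\in\cA(\D,X,x),\ f(\D)\not\subset A\}=\psi_{\min}(x).
\]
Consequently
\begin{equation}\label{eq:key}
  Ew=\psi_{\min}\ \text{ on }X\bs A,\qquad
  Ew=\min\{\psi_{\min},E_A(w|_A)\}\ \text{ on }A.
\end{equation}
\end{lemma}

\begin{proof}
For any analytic disc $f$ in $X$, the analytic set
$\{(\zeta,y)\in\D\times Y\colon f(\zeta)=\pi(y)\}$ projects finitely onto
$\D$. Normalizing one of its one-dimensional irreducible components gives a
Riemann surface $R$ and holomorphic maps
\begin{equation}\label{eq:lift}
  p\colon R\to\D,\qquad F\colon R\to Y,\qquad \pi\circ F=f\circ p,
\end{equation}
where $p$ is a finite branched covering.

Suppose that $f(0)=x$ and $f(\D)\not\subset A$. Since $A\supset\Sigma$, the
covering $p$ has degree one, so we may take $R=\D$ and $p=\mathrm{id}$. The
function $\psi\circ F$ is subharmonic and bounded above. For almost every
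$\zeta\in\bT$ we have $f(\zeta)\notin A$. For such $\zeta$, the points
$F(r\zeta)$ tend to $\pi^{-1}(f(\zeta))$ as $r\to1$, whence
$\limsup_{r\to1}\psi(F(r\zeta))\le w(f(\zeta))$. By Fatou's lemma,
$\psi_{\min}(x)\le\psi(F(0))\le P_w(f)$.

Conversely, let $y\in\pi^{-1}(x)$ and $c>\psi(y)$. Define an upper
semicontinuous function by $w'=w^\sharp$ on $Y\bs B$ and
$w'=\max\{w^\sharp,c\}$ on $B$. By (B), $E_Yw'$ is plurisubharmonic. It is at
most $w^\sharp$ outside $B$, hence everywhere by (C). Thus $E_Yw'\le\psi$, and
some $F\in\cA(\D,Y,y)$ has $P_{w'}(F)<c$. This disc cannot lie in $B$. By
Lemma \ref{lem:Riesz}, $P_w(\pi\circ F)=P_{w'}(F)<c$.
\end{proof}

For upper semicontinuous functions the discs in $\Sigma$ contribute nothing
new. The next statement is the formula of \cite[Theorem 2.2]{DF2}, now with
discs in the singular locus admitted.

\begin{proposition}\label{prop:first}
If $u$ is upper semicontinuous on $X$, then $Eu=(E_Y(u\circ\pi))_{\min}$. For
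every $\psi\in\Psh(Y)$ we have
\begin{equation}\label{eq:maxmin}
  E(\psi_{\max})=\psi_{\min}.
\end{equation}
If $\psi\in\Psh(Y)$ is constant on the fibers of $\pi$, it descends to a
plurisubharmonic function on $X$.
\end{proposition}

\begin{proof}
Take $A=\Sigma$ and $\psi=E_Y(u\circ\pi)$. By (B) and (C) we have
$\psi=E_Yu^\sharp$, so $Eu\le\psi_{\min}$ by \eqref{eq:key}. Given any disc
$f$, choose $p$ and $F$ as in \eqref{eq:lift}. Let $s(\zeta)$ be the average of
$\psi\circ F$ over $p^{-1}(\zeta)$, counted with multiplicities. Then $s$ is
subharmonic on $\D$ and $\psi_{\min}\circ f\le s\le u\circ f$. Fatou's lemma
gives $\psi_{\min}(f(0))\le s(0)\le P_u(f)$. This proves the first claim.

If $\psi\in\Psh(Y)$, then $\psi\le\psi_{\max}\circ\pi$, with equality outside
$\pi^{-1}(\Sigma)$. So $E_Y(\psi_{\max}\circ\pi)=\psi$ by (B) and (C), and
\eqref{eq:maxmin} follows. The last claim follows from \eqref{eq:maxmin} and
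(A).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:psh}]
If the condition holds, then $Eu$ is plurisubharmonic by Proposition
\ref{prop:first}, and every plurisubharmonic $v\le u$ satisfies $v=Ev\le Eu$.
Conversely, suppose that all the envelopes are plurisubharmonic, and let
$\psi\in\Psh(Y)$. By \eqref{eq:maxmin}, $\psi_{\min}\circ\pi$ is
plurisubharmonic. It agrees with $\psi$ outside $\pi^{-1}(\Sigma)$, hence
everywhere by (C).
\end{proof}

\section{An approximation theorem}\label{sec:approx}

In this section $X$ is a Stein space. Let $\cB(X)$ be the set of continuous
plurisubharmonic functions of the form
\[
  \max\{c_0,\,c_1\log|h_1|,\ldots,c_m\log|h_m|\},
\]
where $c_0\in\R$, $c_1,\ldots,c_m>0$ and $h_i\in\cO(X)$. If $A\subset X$ is
analytic, every member of $\cB(A)$ extends to a member of $\cB(X)$ by Cartan's
Theorem B. We first recall Bremermann's approximation argument \cite{Br}.

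\begin{lemma}\label{lem:Brem}
Let $v\in\Psh(X)$, and let $\phi$ be a continuous function on a compact set
$K\subset X$ with $v<\phi$ on $K$. Then some $b\in\cB(X)$ satisfies
$v<b<\phi$ on $K$.
\end{lemma}

\begin{proof}
Fix $c_0<\min_K\phi$ and replace $v$ by $\max\{v,c_0\}$. Choose $\delta>0$
with $v+3\delta<\phi$ on $K$, and let $x\in K$. The plurisubharmonic function
$v(z)+\log|\tau|$ on $X\times\C$ is less than $-2\delta$ on the compact set
\[
  L=\{(z,\tau)\colon z\in K,\ |\tau|\le\e^{\delta-\phi(z)}\},
\]
and equals $-\delta$ at $q=(x,\e^{-v(x)-\delta})$. By (E) there is a
holomorphic function $H=\sum_{k\ge0}h_k(z)\tau^k$ on $X\times\C$ with $|H|\le1$
on $L$ and $|H(q)|>\sum_{k\ge0}\e^{-k\delta}$. Cauchy's estimates give
$|h_k|\le\e^{k(\phi-\delta)}$ on $K$. The size of $H(q)$ forces
$|h_k(x)|>\e^{kv(x)}$ for some $k\ge1$. Thus $k^{-1}\log|h_k|$ is less than
$\phi$ on $K$ and greater than $v$ near $x$. Take the maximum of $c_0$ and
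finitely many such functions.
\end{proof}

In the next proof we glue an extension from a subvariety to a function with a
small logarithmic pole along it. This device is familiar from extension
theorems for plurisubharmonic functions; see for instance \cite{CGZ}. A small
pole along $X_\sing$ is also used in \cite[Proposition 2.5]{DF3}.

\begin{proposition}\label{prop:approx}
If $w\in\cU(X)$ and $Ew=w$, then $w$ is the pointwise limit of a sequence in
$\cB(X)$ that is locally uniformly bounded above.
\end{proposition}

\begin{proof}
We use induction on $\dim X$. Let $A$, $B$ and $\psi$ be as in Lemma
\ref{lem:key}. By \eqref{eq:key},
\[
  w\circ\pi\le\psi\ \text{ on }Y,\qquad w\circ\pi=\psi\ \text{ on }Y\bs B.
\]
Clearly $E_A(w|_A)=w|_A$. Since $\dim A<\dim X$, there is a sequence
$a_k\in\cB(A)$, locally uniformly bounded above, that converges pointwise to
$w|_A$. (If $A$ is empty, omit the $a_k$ and take $W=\emptyset$ below. This
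covers $\dim X=0$.)

Fix a distance function on $X$, a continuous plurisubharmonic exhaustion $\rho$
of $X$, and continuous functions $\phi_j>\psi$ on $Y$ that decrease to $\psi$.
Put $K_j=\{\rho\le j\}$. We fix $j\ge1$ and construct the $j$-th term $v_j$.

The space $Y$ is Stein, so Lemma \ref{lem:Brem} provides $b\in\cB(Y)$ with
$\psi<b<\phi_j$ on $\pi^{-1}(K_{j+1})$. Apply (D) to the sequence
$a_k\circ\pi$ on the complex space $B\cap\{\psi<b\}$. We get an index
$k(j)\ge j$ such that $a_{k(j)}\circ\pi<b+1/j$ on $\pi^{-1}(A\cap K_{j+1})$.
Extend $a_{k(j)}$ to a function $a\in\cB(X)$. As $\pi$ is proper,
$A\cap K_{j+1}$ has an open neighborhood $W$ in $X$, lying within distance
$1/j$ of $A$, such that
\begin{equation}\label{eq:ab}
  a\circ\pi<b+1/j\quad\text{on }\pi^{-1}(W).
\end{equation}

By Cartan's Theorem A there are $g_1,\ldots,g_m\in\cO(X)$ that vanish on $A$
and have no other common zero in $K_{j+1}$. Scale them so that
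$\lambda=\max_i\log|g_i|\le0$ on $K_{j+1}$. Choose $\eta>0$ so small that
$\eta\lambda>-1/j$ on $K_{j+1}\bs W$. Set
\[
  s=b\circ\pi^{-1}+2/j+\eta\lambda\ \text{ on }X\bs A,\qquad
  s=-\infty\ \text{ on }A.
\]
This function is plurisubharmonic on $X\bs A$, by Proposition
\ref{prop:first} applied to that space, and it tends to $-\infty$ at every
point of $A$. On $\Omega=\{\rho<j+1\}$ define
\[
  v=\begin{cases}
     \max\{a,s\}&\text{on }\Omega\cap W,\\
     s&\text{on }\Omega\cap\{\eta\lambda>-1/j\}.
    \end{cases}
\]
These two open sets cover $\Omega$, and $s>a$ on their intersection by
\eqref{eq:ab}. Near $A\cap\Omega$ we have $v=a$. Hence $v$ is continuous and
plurisubharmonic on $\Omega$, and
\begin{equation}\label{eq:three}
\begin{gathered}
  v=a_{k(j)}\ \text{ on }A\cap\Omega,\qquad v\ge w\ \text{ on }\Omega\bs W,\\
  v\circ\pi\le\phi_j+2/j\ \text{ on }\pi^{-1}(\Omega).
\end{gathered}
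\end{equation}

For large $C$, the function $\max\{v,C(\rho-j-\frac12)\}$ equals $v$ on $K_j$
and equals its second entry where $\rho>j+\frac34$. It therefore extends to a
plurisubharmonic function on $X$. Lemma \ref{lem:Brem} now gives
$v_j\in\cB(X)$ with $v<v_j<v+1/j$ on $K_j$.

By \eqref{eq:three} we have $v_j\circ\pi\le\phi_1+3$ over $K_j$, so the
sequence is locally uniformly bounded above. If $x\in A$, then
$v_j(x)-a_{k(j)}(x)\to0$. If $x=\pi(y)\notin A$, then
$w(x)\le v_j(x)\le\phi_j(y)+3/j$ for large $j$, and
$\phi_j(y)\to\psi(y)=w(x)$. In both cases $v_j(x)\to w(x)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

{\bf Step 1.} We show by induction on $n=\dim X\ge0$ that $E$ maps $\cU(X)$
into itself and that $E^{n+1}=E^n$ on $\cU(X)$.

If $n=0$, all discs are constant and $E$ is the identity. Let $n\ge1$ and
$w\in\cU(X)$, and take $A$ and $\psi$ as in Lemma \ref{lem:key}. By
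\eqref{eq:key}, $Ew$ is upper semicontinuous outside $A$. Its restriction to
$A$ lies in $\cU(A)$ by (U1) and the induction hypothesis. So $Ew\in\cU(X)$ by
(U2).

Suppose that $w'\in\cU(X)$ satisfies $w'\le\psi_{\min}$, with equality outside
$A$. Then $(w')^\sharp=\psi$ by (C). Formula \eqref{eq:key}, applied to $w'$,
shows that $Ew'=w'$ outside $A$ and $Ew'=E_A(w'|_A)$ on $A$. We apply this
successively to $w'=Ew,E^2w,\ldots$ and obtain, for all $k\ge0$,
\begin{equation}\label{eq:rec}
  E^{k+1}w=Ew\ \text{ on }X\bs A,\qquad
  E^{k+1}w=E_A^k\bigl((Ew)|_A\bigr)\ \text{ on }A.
\end{equation}
By the induction hypothesis, the last expression is independent of $k$ for
$k\ge\dim A$. Since $\dim A\le n-1$, the induction is complete.

For an upper semicontinuous function $u$ we may take $A=\Sigma$. Then
\eqref{eq:rec} gives $E^ku=E^{d+1}u$ for $k\ge d+1$. On $X\bs\Sigma$ this
function equals $Eu=\psi\circ\pi^{-1}$, which is plurisubharmonic there by
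Proposition \ref{prop:first}.

\smallskip
{\bf Step 2.} We prove (b). Let $w=E^\infty u$, and let $\Omega\subset X$ be a
Stein open set. By Step 1, $w\in\cU(X)$ and $Ew=w$, so $E_\Omega w=w$ on
$\Omega$. There is a finite chain of analytic sets
$X=A_0\supset A_1\supset\cdots\supset A_r=\emptyset$ such that $w$ is upper
semicontinuous on each $A_i\bs A_{i+1}$. Repeated use of (U2) then gives
$w|_\Omega\in\cU(\Omega)$, and Proposition \ref{prop:approx} applies. Since
every point has a Stein neighborhood, $E^\infty u$ is limit-plurisubharmonic.

\smallskip
{\bf Step 3.} We show that if $v$ is limit-plurisubharmonic, $w\in\cU(X)$ and
$v\le w$, then $v\le Ew$. By iteration, $v\le u$ then implies
$v\le E^\infty u$, which completes (a). Taking $w=v$ and using (A), we also see
that $v$ is plurisubharmonic if it is upper semicontinuous.

Let $f$ be an analytic disc. Locally on $\D$, the function $v\circ f$ is a
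limit of subharmonic functions with a common upper bound. By the
Brelot--Cartan theorem \cite[\S3.4]{Ra}, its upper regularization is
subharmonic (possibly $\equiv-\infty$) and equals $v\circ f$ outside a polar
set. A polar set meets each circle in a set of length zero, so
\begin{equation}\label{eq:r}
  v(f(0))\le\int_0^{2\pi}w(f(r\e^{\I t}))\,\frac{\d t}{2\pi},\qquad 0<r<1.
\end{equation}
Let $V$ be the smallest analytic subset of $X$ containing $f(\clD)$. Choose a
nowhere dense analytic set $V'\subset V$ outside which $w|_V$ is upper
semicontinuous. The disc does not lie in $V'$. By Lemma \ref{lem:Riesz},
$\limsup_{r\to1}w(f(r\zeta))\le w(f(\zeta))$ for almost all $\zeta\in\bT$.
Fatou's lemma and \eqref{eq:r} give $v(f(0))\le P_w(f)$.

\smallskip
{\bf Step 4.} We prove (c). In the example, the correct branch in each factor
depends on the position already reached in the preceding factor. This forces
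the factors to leave the node one at a time.

Let $\Gamma=\{(s,y)\in\C^2\colon y^2=s^2(s+4)\}$ and $X=\Gamma^n$. On
$\Gamma\bs\{0\}$ put $\tau=y/s$, so that $\tau^2=s+4$. The two branches at the
node are parametrized by the discs
\[
  \gamma_\pm(\zeta)=\bigl(\zeta,\pm\zeta\sqrt{4+\zeta}\bigr),\qquad
  \zeta\in\clD.
\]
On them $\tau$ takes values in the disjoint closed Jordan domains
$D_\pm=\{\pm\sqrt{4+\zeta}\colon\zeta\in\clD\}$. Let $\bT_\pm$ be the closed
upper and lower halves of $\bT$, and put
\[
  L=(\bT_+\times D_+)\cup(\bT_-\times D_-).
\]
By Runge's theorem there are polynomials $R_\pm$ with $R_\pm(0)=2$ and
$|R_\pm|\le\frac12$ on $\bT_\pm$. There is also a polynomial $Q$ as close as we
wish to $1$ on $D_+$ and to $0$ on $D_-$. For a suitable $Q$, the continuous
plurisubharmonic function
\[
  \alpha(s,\tau)=\max\bigl\{0,\,|R_+(s)Q(\tau)+R_-(s)(1-Q(\tau))|-1\bigr\}
\]
vanishes on $L$. Moreover, $\alpha(0,\tau)=1$ for all $\tau$. For
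$p=(p_1,\ldots,p_n)\in X$ and $1\le j<n$ define
\[
  u_j(p)=\begin{cases}
     \alpha(s(p_j),\tau(p_{j+1})),&p_{j+1}\ne0,\\
     1+\max_\pm\alpha(s(p_j),\pm2),&p_{j+1}=0.
  \end{cases}
\]
These functions are nonnegative and upper semicontinuous. Let
$u=u_1+\cdots+u_{n-1}$.

For $0\le k\le n$, let $K_k$ be the compact set of points $p\in X$ with
\[
  |s(p_j)|=1\ \ (j\le k),\qquad (s(p_j),\tau(p_{j+1}))\in L\ \ (j<k),\qquad
  p_j=0\ \ (j>k).
\]
Then $K_0=\{0\}$, and $K=K_n$ lies in $X_\reg\cap\{u=0\}$. For $k<n$, each
$p\in K_k$ is the center of a disc with boundary in $K_{k+1}$. Indeed, move
$p_{k+1}$ along $\gamma_\pm$, with the sign chosen so that $s(p_k)\in\bT_\pm$
(either sign will do if $k=0$). It follows that $0\in\wh K$ and $E^nu(0)=0$.

Now let $f=(f_1,\ldots,f_n)$ be a disc with $f_{j+1}\not\equiv0$. Then
$\tau\circ f_{j+1}$ extends to a bounded holomorphic function on $\D$. So
$\alpha(s\circ f_j,\tau\circ f_{j+1})$ is bounded and subharmonic. By Lemma
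\ref{lem:Riesz}, $f_{j+1}\ne0$ almost everywhere on $\bT$, and at those points
this function has the boundary values $u_j\circ f$. Hence
\begin{equation}\label{eq:uj}
  P_{u_j}(f)\ge u_j(f(0))\ \text{ if }f_{j+1}(0)\ne0,\qquad
  P_{u_j}(f)\ge1\ \text{ if }f_j(0)=0.
\end{equation}
The first inequality and induction on $k$ give
\begin{equation}\label{eq:lower}
  E^ku\ge u_j\quad\text{on }\{p_{j+1}\ne0\},\qquad k\ge0.
\end{equation}

We claim that $E^ku\ge1$ on $Z_k=\{p_{n-k}=\cdots=p_n=0\}$ for
$0\le k\le n-1$. For $k=0$ this holds because $u_{n-1}\ge1$ on $Z_0$. Let
$k\ge1$, and let $f$ be a disc centered in $Z_k$. If $f$ lies in $Z_{k-1}$,
then $P_{E^{k-1}u}(f)\ge1$ by induction. Otherwise $f_{j+1}\not\equiv0$ for
some $j$ with $n-k\le j<n$. Since $f_j(0)=0$, \eqref{eq:lower} and
\eqref{eq:uj} give $P_{E^{k-1}u}(f)\ge P_{u_j}(f)\ge1$. This proves the claim.
For $k=n-1$ it says that $E^{n-1}u(0)\ge1$.
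\qed

\begin{remark}\label{rem:dim}
Suppose that the components of $X$ have unbounded dimension. Given $x$, let
$X'$ be the union of the finitely many irreducible components through $x$, and
let $Z$ be the union of the others. A disc centered outside $Z$ lies in $X'$,
and almost all of its boundary avoids $Z$. By induction,
$E_X^ku=E_{X'}^ku$ on $X\bs Z$. So the iterates are locally stationary, and
their limit is again the largest limit-plurisubharmonic minorant of $u$.
\qed\end{remark}

\section{Proof of Theorem \ref{thm:sup}}

The implication (i)$\Rightarrow$(ii) is clear: let $M_x$ consist of the
boundary measures of the discs centered at $x$.

\smallskip
{\bf Step 1.} We show that on every Stein space with $\dim\Sigma\ge1$ there are
a locally bounded upper semicontinuous function $u$ and a point $x$ such that
$Su(x)<E^\infty u(x)$.

Outside a nowhere dense analytic set $\Sigma'\subset\Sigma$, the map
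$\pi^{-1}(\Sigma)\to\Sigma$ is an unbranched covering. It has at least two
sheets everywhere, because the locally reducible points are dense in $\Sigma$.
By Hironaka's theorem (see \cite{BM}) there is a proper holomorphic surjection
$q\colon M\to Y$ from a manifold such that, with $p=\pi\circ q$, the set
$H=p^{-1}(\Sigma)$ is a hypersurface. Since $\Sigma\bs\Sigma'$ is uncountable,
$H\bs p^{-1}(\Sigma')$ has a regular point near which $p|_H$ is nonconstant.

Choose $h,g\in\cO(X)$ with $g|_\Sigma=0$ such that, near this point,
$h\circ p|_H$ is nonconstant and $g\circ p\not\equiv0$. At a generic nearby
point of $H$, the differential of $h\circ p|_H$ is nonzero and
$g\circ p=\tau^k$, where $k\ge1$ and $\tau$ is a local defining function of
$H$. After subtracting a constant from $h$, the functions $\zeta=h\circ p$ and
$\tau$ belong to a coordinate system centered there. Restrict $q$ to the
$(\zeta,\tau)$-plane. This gives a holomorphic map $F$ from a neighborhood of
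$0\in\C^2$ to $Y$ such that $G=\pi\circ F$ satisfies
\begin{equation}\label{eq:G}
  h\circ G=\zeta,\qquad g\circ G=\tau^k,\qquad G(\zeta,0)\in\Sigma,\qquad
  x:=G(0)\notin\Sigma'.
\end{equation}

The point $x$ has an open neighborhood $U\Subset X$ such that $\pi^{-1}(U)$ is
a disjoint union of open sets $U_1$ and $U_2$, with $F(0)\in U_1$ and
$\Sigma\cap U\subset\pi(U_2)$. Choose a continuous plurisubharmonic exhaustion
$\rho\ge0$ of $X$ that vanishes only at $x$, scaled so that
$\{\rho\le3\}\subset U$. Rescale $\zeta,\tau,h,g$, keeping \eqref{eq:G}, so
that $F$ is defined near $\clD^2$, $F(\clD^2)\subset U_1$, and
$\rho\circ G<1$ on $\clD^2$. Consider the discs and the function
\[
  f_j(\zeta)=G(\zeta,\zeta/j),\qquad f_\infty(\zeta)=G(\zeta,0),\qquad
  \sigma=\sum_{j\ge1}2^{-j}\log\bigl|g-(h/j)^k\bigr|.
\]
All these discs are centered at $x$. The function $\sigma$ is plurisubharmonic
on $X$ and equals $-\infty$ on $f_j(\clD)$ for each finite $j$. On $\Sigma$ it
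differs from $k\log|h|$ by a finite constant. So for large $C$,
\[
  \theta:=\max\{\tfrac1{10},\sigma+C\}\ge\Re h\quad\text{on }\Sigma\cap U.
\]
Let $\rho'=C'(\rho-2)$, where $C'\ge1$ and
$C'/2>\sup_U\max\{\theta,\Re h\}$. Define
\[
  \psi=\begin{cases}
    \max\{\theta,\rho'\}\circ\pi&\text{on }U_1,\\
    \max\{\Re h,\rho'\}\circ\pi&\text{on }U_2,\\
    \rho'\circ\pi&\text{on }Y\bs\pi^{-1}(U).
  \end{cases}
\]
Since $\psi=\rho'\circ\pi$ over $\{\rho>5/2\}$, this is a locally bounded
plurisubharmonic function on $Y$. Put $u=\psi_{\max}$.

By \eqref{eq:maxmin}, $Eu=\psi_{\min}$. This equals $\max\{\Re h,\rho'\}$ on
$\Sigma\cap U$ and $\rho'$ on $\Sigma\cap\{\rho>5/2\}$, so its restriction to
$\Sigma$ is plurisubharmonic. By \eqref{eq:rec} we get $E^\infty u=Eu$. In
particular, $E^\infty u(x)=0$.

Let $v\le u$ be plurisubharmonic. Then $v\le Eu=\psi_{\min}$. Since $\rho'<-1$
on $G(\clD^2)$, it follows that $v\circ f_j\le\frac1{10}$ and
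$v(f_\infty(\zeta))\le\Re\zeta$ on $\clD$. As $v$ is upper semicontinuous and
$f_j\to f_\infty$, Fatou's lemma gives
\[
  v(x)\le\limsup_{j\to\infty}P_v(f_j)
  \le\int_0^{2\pi}\min\{\tfrac1{10},\cos t\}\,\frac{\d t}{2\pi}
  \le\frac1{20}-\frac1\pi.
\]
Thus $Su(x)<0=E^\infty u(x)$.

\smallskip
{\bf Step 2.} We prove (ii)$\Rightarrow$(iii). Let $u$ be upper semicontinuous.
Take continuous functions $\phi_j\downarrow u$ and a continuous
$\rho\in\Psh(X)$ such that $\rho-\phi_1$ is an exhaustion. The functions
$u_j=\max\{\phi_j,\rho-j\}$ decrease to $u$, and $u_j=\rho-j$ outside a compact
set. Corollary \ref{cor:Jensen}(b) gives $Su_j=E^\infty u_j\ge E^\infty u$. By
(ii) and monotone convergence, $Su_j\downarrow Su$. Therefore $Su=E^\infty u$
for every $u$. By Step 1, $\Sigma$ is discrete. Hence $d=0$ and $Su=Eu$ for
every $u$.

Let $y$ and $y'$ be as in (iii). Since $\Sigma$ is discrete, $X$ is locally
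reducible at each of its points, so the fiber through $y$ contains another
point. Choose $h\in\cO(Y)$ with $h(y)=1$ and $h=0$ at all other points of the
fibers through $y$ and $y'$. Put $\psi=\Re h$ and $u=\psi_{\max}$. Then
$Su=Eu=\psi_{\min}$, and this function vanishes at $\pi(y)$ and $\pi(y')$.
Choose plurisubharmonic functions $v_k\le u$ with $v_k(\pi(y'))>-2^{-k}$. The
plurisubharmonic functions $g_k=v_k\circ\pi-\psi$ satisfy $g_k\le0$,
$g_k(y)\le-1$ and $g_k(y')>-2^{-k}$. Their sum is the required function $g$.

\smallskip
{\bf Step 3.} We prove (iii)$\Rightarrow$(i). Let $\psi=E_Y(u\circ\pi)$, so
that $Eu=\psi_{\min}$. Fix $\epsilon>0$ and a point $x$ with
$c=Eu(x)>-\infty$. Write $\pi^{-1}(x)=\{y_1,\ldots,y_m\}$.

The set $B=\pi^{-1}(\Sigma)$ is countable. For each $y\in B$, a finite maximum
of functions from (iii) gives a plurisubharmonic function $g_y\le0$ that is
$-\infty$ at $y$ and finite on $\pi^{-1}(x)\bs\{y\}$. Multiplying by small
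positive constants, we may assume that
\[
  \delta_i:=-\sum_{y\in B\bs\{y_i\}}g_y(y_i)<\epsilon,\qquad i=1,\ldots,m.
\]
Put $t_i=\psi(y_i)-c+2\epsilon-\delta_i>\epsilon$ and
\[
  \psi'=\psi+\sum_{y\in B\bs\pi^{-1}(x)}g_y
       +\sum_{i\colon y_i\in B}\max\{g_{y_i},-t_i\}.
\]
Then $\psi'\le\psi$ is plurisubharmonic, and it equals $-\infty$ over
$\Sigma\bs\{x\}$. If $x\notin\Sigma$, then $m=1$ and $\psi'(y_1)>c-\epsilon$.
If $x\in\Sigma$, then $g_{y_j}(y_i)>-\epsilon>-t_j$ for $j\ne i$, and so
\[
  \psi'(y_i)=\psi(y_i)-\delta_i-t_i=c-2\epsilon\quad\text{for every }i.
\]
In both cases $\psi'$ is constant on the fibers of $\pi$. By Proposition
\ref{prop:first} it descends to a plurisubharmonic minorant $v$ of $u$ with
$v(x)\ge c-2\epsilon$. Thus $Su\ge Eu$, and the opposite inequality always
holds.
\qed

\end{document}
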